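\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{mathrsfs}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Ima{\mathrm{Im}\,}
\def\Rea{\mathrm{Re}\,}
\def\D{{\mathscr{D}}}
\begin{document}
\title{Extremal densities of zeros of entire functions\\ with a given indicator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For entire functions of exponential type whose indicator diagram lies in a given
segment or regular polygon, we find all possible values of the pair (lower density,
upper density) of zeros. For an arbitrary convex diagram of perimeter $P$, the largest
upper density lies between $cP/4$ and $eP/(2\pi)$, where $c\approx1.508879$ is the
constant of Eremenko and Yuditskii. The first value occurs only for segments, and we
describe all diagrams for which the second occurs. For every order and every indicator,
the exact bound is given by a variational formula.
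\end{abstract}

Let $\rho>0$, and let $h$ be a $2\pi$-periodic function for which
$H(re^{i\theta})=r^\rho h(\theta)$ is subharmonic in the plane. We study the class
$E(h)$ of entire functions $f\not\equiv0$, of at most normal type of order $\rho$,
such that
$$\limsup_{r\to\infty}r^{-\rho}\log|f(re^{i\theta})|\leq h(\theta)
\quad\mbox{for all }\theta.$$
When $\rho=1$, $h$ is the support function of a convex compact set $K$, and the
condition says that the indicator diagram of $f$ lies in $K$. The Riesz measure of $H$ is
$$d\mu_H=\frac1{2\pi}r^{\rho-1}dr\,dS(\theta),\qquad S=h''+\rho^2h\geq0 .$$
The mass of the disc $|z|\leq r$ is $\Delta r^\rho$, where
$\Delta=\frac{\rho}{2\pi}\int_{-\pi}^{\pi}h\,d\theta$. We assume that $\Delta>0$.
For $\rho=1$ we have $\Delta=P/(2\pi)$, where $P$ is the perimeter of $K$
(twice the length, if $K$ is a segment).

If $f$ has $n(r)$ zeros in $|z|\leq r$, its {\em lower and upper densities} are
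$$d(f)=\liminf_{r\to\infty}\frac{n(r)}{r^\rho},\qquad
D(f)=\limsup_{r\to\infty}\frac{n(r)}{r^\rho}.$$
We call a pair $(d,D)$, $0\leq d\leq D$, {\em admissible} for $h$ if $d(f)\geq d$ and
$D(f)\geq D$ for some $f\in E(h)$, and we put $D(h)=\sup\{D(f):f\in E(h)\}$.

For functions of completely regular growth with indicator $h$, both densities equal
$\Delta$ \cite{L}. In general they may differ \cite{KR}, and $D(f)$ may exceed $\Delta$
\cite{EN}. Jensen's formula gives the classical estimates $d\leq\Delta$ and
$De^{d/D}\leq e\Delta$, so that $D(h)\leq e\Delta$; this is exact for constant $h$.
Eremenko and Yuditskii \cite{EY} proved that $D(h)=c\sigma$ for the segment
$K=[-i\sigma,i\sigma]$, where
$$c=\sinh s_0\approx1.508879,\qquad s_0\tanh s_0=1,\quad s_0>0.$$
Related sharp results of Popov, Braichev and Sherstyukov, surveyed in \cite{BS}, compare
the densities with the type of $f$ when the zeros lie on given rays or in angles.
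Estimates of weighted averages of $n(r)$ by the perimeter can be found in \cite{KKM}.

We extend the theorem of \cite{EY} to both densities, all indicators and all orders.
The first result is an explicit solution for symmetric piecewise trigonometric
indicators. For $\rho=1$ these correspond to the segment ($m=2$) and to the regular
$m$-gons.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $m\geq2\rho$ be an integer, $\lambda=\rho/m$, and let $h$
have period $2\pi/m$, with $h(\theta)=A\cos\rho(\theta-\pi/m)$ on $[0,2\pi/m]$, $A>0$.
Let $0\leq d\leq D$, $D>0$, and define $s\geq0$ by $2\lambda s\tanh s=1-d/D$.
A function $f\in E(h)$ with $d(f)=d$ and $D(f)=D$ exists if and only if
\begin{equation}\label{T1}
\frac{Ds}{\cosh^{2\lambda}s}+d\int_s^\infty\frac{dt}{\cosh^{2\lambda}t}
\leq\Delta\int_0^\infty\frac{dt}{\cosh^{2\lambda}t}.
\end{equation}
For the segment $[-i\sigma,i\sigma]$ this condition is
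\begin{equation}\label{seg}
\frac{Ds}{\cosh s}+2d\arctan e^{-s}\leq\sigma,\qquad s\tanh s=1-\frac dD .
\end{equation}}

The case $d=0$ of (\ref{seg}) is the theorem of \cite{EY}. The ratio $D(h)/P$ is
approximately $0.3772$ for the segment, $0.3933$ for the equilateral triangle, $0.4045$
for the square and $0.4326$ for the disc. The next theorem shows that the first and the
last of these values are extreme. Here $h_j$ denotes the $j$-th Fourier coefficient
of $h$.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $\rho=1$, and let $h$ be the support function of a convex
compact set $K$ of perimeter $P>0$. Every pair which is admissible for a segment of
perimeter $P$ is admissible for $K$, and
\begin{equation}\label{T2}
\frac{c}{4}\,P\leq D(h)\leq\frac{e}{2\pi}\,P .
\end{equation}
Equality on the left holds if and only if $K$ is a segment. Equality on the right holds
if and only if the sequence
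\begin{equation}\label{pd}
(1-|j|)\,e^{|j|}h_j,\qquad j\in\mathbf{Z},
\end{equation}
is positive definite. For an ellipse this happens exactly when the ratio of the minor
axis to the major axis is at least $\tanh1$.}
\vspace{.1in}

To state the general result, let $\Psi$ be the cone of continuous subharmonic functions
$\psi\geq0$ in $\C\backslash\{0\}$ which vanish for large $|z|$ and are
$O(\log(1/|z|))$ as $z\to0$. Put
$$\psi_*(r)=\inf_{0<|z|\leq r}\psi(z),\qquad
n_{d,D}(r)=\left\{\begin{array}{ll}dr^\rho,&0\leq r<1,\\
\max\{D,dr^\rho\},&r\geq1.\end{array}\right.$$

\noindent
{\bf Theorem 3.} {\em For every $\rho$ and $h$, a pair $(d,D)$ is admissible if and
only if
\begin{equation}\label{T3}
\int_0^\infty\psi_*\,dn_{d,D}\leq\int\psi\,d\mu_H\quad\mbox{for all }\psi\in\Psi.
\end{equation}
In particular,
$$D(h)=\inf\left\{\int\psi\,d\mu_H:\ \psi\in\Psi,\ \psi(z)\geq1\mbox{ for }
0<|z|\leq1\right\},$$
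and $D(f)=D(h)$ for some entire function $f$ whose indicator is exactly $h$.}
\vspace{.1in}

This formula is variational. Outside the cases covered by Theorems 1 and 2, we have
no closed expression for $D(h)$. The cone $\Psi$, and the duality used to prove
Theorem 3, come from Khabibullin's work on sets of uniqueness \cite{Kh}. The passage to
limit functions and back is Azarin's method \cite{Az}, which was applied to this problem
in \cite{EN,EY}.
\vspace{.1in}

We begin with two steps common to all three proofs. Let $U(h)$ be the set of subharmonic
functions $v$ in $\C$ with $v\leq H$ and $v(0)=0$. It is convex, and compact in $\D'$
by \cite[Theorem 4.1.9]{Hor}. We write $\mu_v$ for the Riesz measure,
$n_v(r)=\mu_v\{|z|\leq r\}$, and $T_tv(z)=t^{-\rho}v(tz)$.
\vspace{.1in}

\noindent
{\bf Lemma.} {\em A pair $(d,D)$ is admissible if and only if $n_v\geq n_{d,D}$ for some
$v\in U(h)$. In this case the function $f$ can be chosen with indicator $h$.}
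\vspace{.1in}

For the necessity, take $t_k\to\infty$ with $n(t_k)/t_k^\rho\to D(f)$. A subsequence of
$T_{t_k}\log|f|$ converges in $\D'$ to some $v\in U(h)$, see \cite[\S\S3.1--3.2]{Az}.
The mass of a closed disc is upper semicontinuous under weak convergence, so
$n_v(1)\geq D$ and $n_v(r)\geq dr^\rho$ for all $r$. The sufficiency is proved at the end
of the paper.

Next, every $\psi\in\Psi$ has the form $\psi(z)=\int\log|1-\zeta/z|\,d\nu(\zeta)$, where
$\nu$ is its Riesz measure in $\C\backslash\{0\}$, which is finite and has bounded
support. Since $\psi=0$ near infinity, $\int\zeta^jd\nu=0$ for $j\geq1$. If $v$ is
subharmonic in $\C$ and $v(0)=0$, then in a large disc $|\zeta|<R$ it is the sum of
$\int_{|z|<R}\log|1-\zeta/z|\,d\mu_v(z)$ and a harmonic function vanishing at $0$.
Integration against $\nu$ gives
\begin{equation}\label{PJ}
\int v\,d\nu=\int\psi\,d\mu_v .
\end{equation}
Applying this to $v$ and to $H$, we obtain
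\begin{equation}\label{J}
\int\psi\,d\mu_v\leq\int\psi\,d\mu_H,\qquad v\in U(h),\quad\psi\in\Psi .
\end{equation}

{\em Proof of Theorem 1.} Here $\Delta=(mA/\pi)\sin\pi\lambda$, and $\mu_H$ is carried by
the rays $z^m\geq0$. Put $b=b(z)=\sqrt{1-z}$, $\Rea b>0$. The Green function of
$\C\backslash[1,\infty)$ with pole at $0$ is
$$g(z)=\log\left|\frac{1+b}{1-b}\right|=2\log|1+b|-\log|z| .$$
For $|z|<1$ we have $\Rea b(z)\geq b(|z|)$, because all Taylor coefficients of $b$ except
the constant term are negative. Hence $g(z)\geq g(|z|)$. Also $g(\cosh^{-2}t)=2t$.

For $k>0$, the function $g(z^m/k^m)$ is an increasing limit of functions from $\Psi$:
use the Green functions of large slit discs, extended by zero. So (\ref{J}) applies to
it, and gives
$$\int_0^\infty n_v\bigl(k\cosh^{-2/m}t\bigr)\,dt\leq
\Delta k^\rho\int_0^\infty\frac{dt}{\cosh^{2\lambda}t}.$$
If $n_v\geq n_{d,D}$, the choice $k=\cosh^{2/m}s$ yields (\ref{T1}) for {\em every}
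$s\geq0$. The derivative of the left side of (\ref{T1}) with respect to $s$ is
$(D-d-2\lambda Ds\tanh s)\cosh^{-2\lambda}s$, so the value of $s$ in the theorem is its
only point of maximum. It follows that this maximum is strictly increasing in $d$ and
in $D$.

For the converse, let $\Delta'$ be the value of $\Delta$ which turns (\ref{T1}) into an
equality. Then $d\leq\Delta'\leq\Delta$, the first inequality by comparison with $s=0$.
It is enough to find $v\in U(h')$, $h'=(\Delta'/\Delta)h$, with $n_v\geq n_{d,D}$.
Indeed, the Lemma then gives $f\in E(h')\subset E(h)$, as $h\geq0$, and strict
monotonicity forces $d(f)=d$ and $D(f)=D$. If $d=D$, take $v=(\Delta'/\Delta)H$.

Let $d<D$. Put $\beta=\tanh s$, $a=1-\beta^2$, $C=\lambda Da^\lambda$, and
$$\Phi(z)=C\left(\log\frac{b+\beta}{b-\beta}-\frac{2sab}{a-z}\right),\qquad
z\in\C\backslash[a,\infty).$$
Then $\Phi(0)=0$, $\Phi(z)=O(|z|^{-1/2})$ at infinity, and
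$$\Phi'(z)=\frac{C\ell(z)}{b\,(a-z)^2},\qquad
\ell(z)=-(\beta-sa)z-a\bigl(s(2-a)-\beta\bigr).$$
Since $sa<\beta<s$, we have $\ell<0$ on $[0,\infty)$. In particular, $\Phi<0$ on $(0,a)$.
The formula for $\Phi$ shows that the boundary values of $\Rea\Phi$ are positive on
$(a,1)$ and zero on $[1,\infty)$. In $\C\backslash[0,\infty)$ define
$$F_0(z)=\frac{\pi(-z)^\lambda}{\sin\pi\lambda},\qquad
F(z)=d\cdot F_0(z)+\int_0^1\Phi(tz)\,t^{-\lambda-1}dt,$$
so that $zF'-\lambda F=\Phi$. The coefficient of $1/(z-a)$ in $\Phi$ is
$2Csa\beta=(D-d)a^{\lambda+1}$. Thus $F$ has continuous boundary values on both sides of
the positive ray, apart from the singularity $(D-d)a^\lambda\log(z-a)$. The Riesz charge
of $w=\Rea F$ lies on this ray and equals $dN$, where $N(x)=-\pi^{-1}\Ima F(x+i0)$.

For $x\neq a$ we have
$$xN'-\lambda N=y(x):=-\pi^{-1}\Ima\Phi(x+i0).$$
Now $N(x)=dx^\lambda$ on $(0,a)$, the jump of $N$ at $a$ is $(D-d)a^\lambda$, and $y=-C$ on
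$(a,1]$. Hence $N=Da^\lambda$ on $[a,1]$, and $N'(1)=0$. For $x>1$,
$$y'(x)=-\frac{C\ell(x)}{\pi\sqrt{x-1}\,(x-a)^2}>0,$$
so $y$ increases from $-C$ to $0$. The identities
$(x^{1-\lambda}N')'=x^{-\lambda}y'$ and $(x^{-\lambda}N)'=x^{-\lambda-1}y$ show that $N$
increases on $(1,\infty)$ and that $x^{-\lambda}N$ decreases on $(a,\infty)$. In
particular, $w$ is subharmonic.

The integral $\int_0^\infty\Phi(tz)t^{-\lambda-1}dt$ is analytic, homogeneous of degree
$\lambda$, and real for $z<0$, so it is a real multiple of $F_0$. Therefore, with some
real $\Delta''$,
$$\Delta''F_0(z)-F(z)=\int_1^\infty\Phi(tz)\,t^{-\lambda-1}dt .$$
It follows that $x^{-\lambda}N(x)\to\Delta''$. The real part $u=\Delta''\Rea F_0-w$ of
this function vanishes on $[1,\infty)$, tends to $0$ at infinity, and is positive on
$(a,1)$. By the maximum principle, $u$ is the Green potential in
$\C\backslash[1,\infty)$ of the charge $d(N-\Delta''x^\lambda)$ on $(0,1)$. So
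$$0=u(0)=\int_0^1g(x)\,d(N-\Delta''x^\lambda).$$
After the substitution $x=\cosh^{-2}t$ this says that $\Delta''=\Delta'$. Consequently
$N(x)\geq dx^\lambda$ for all $x$. For $0<x<a$,
$$u(x)=(\Delta'-d)\,\pi x^\lambda\cot\pi\lambda-\int_0^1\Phi(tx)\,t^{-\lambda-1}dt>0,$$
because $\lambda\leq1/2$. Thus $u\geq0$ on the positive ray, and hence everywhere. The
function
\begin{equation}\label{ext}
v(z)=\frac{w(az^m)}{ma^\lambda}
\end{equation}
belongs to $U(h')$, and $n_v(r)=a^{-\lambda}N(ar^m)\geq n_{d,D}(r)$. This proves
Theorem~1.
\vspace{.1in}

{\em Remark.} In the remaining range $m<2\rho$ (with $\Delta>0$) we have
$U(h)=\{H\}$, so $d(f)=D(f)=\Delta$ for all $f\in E(h)$. Indeed, $H-v\geq0$ is
superharmonic in each sector of opening $2\pi/m$. Unless it vanishes identically there,
it exceeds a positive multiple of $r^{m/2}|\sin(m\theta/2)|$ near the vertex. But its
circular means are at most $\Delta r^\rho/\rho$.
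\vspace{.1in}

{\em Proof of Theorem 2.} We first compare $K$ with the segment. We may assume that
$P=4$. Take a pair $(d,D)$ admissible for $[-i,i]$. After increasing $D$ we have equality
in (\ref{seg}) with $\sigma=1$. If now $d=D$, then $v=H$ satisfies the condition of the
Lemma for $K$. Otherwise, let $v_0$ be the function (\ref{ext}) with $m=2$. We shall
construct $v\in U(h)$ with $n_v=n_{v_0}$. For centrally symmetric $K$ one could average
rotations of $v_0$; to treat all $K$ we split $v_0$ into two halves.

In the upper half-plane, $u_0=|\Ima z|-v_0$ is the Poisson integral of its boundary
function $p\geq0$. This function is even, has compact support, is $O(x^2)$ at $0$, and is
continuous except for logarithmic singularities at $\pm1$. Put
$$V(z)=\frac2{\pi^2}\int_0^\infty\Rea\frac{z\log(-z/x)}{x^2-z^2}\;p(x)\,dx,\qquad
z\notin[0,\infty).$$
This function is harmonic. Since $\log(-z/x)-\log(z/x)=-i\pi$ for $\Ima z>0$, we have
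$$V(z)+V(-z)=u_0(z),$$
and we use this identity to define $V$ on the positive ray. With $t=\log(r/x)$,
$$V(-re^{i\varphi})=\frac1{\pi^2}\int_0^\infty
\Rea\frac{t+i\varphi}{\sinh(t+i\varphi)}\;\frac{p(x)}{x}\,dx,\qquad|\varphi|<\pi .$$
By dominated convergence, $V(z)\to0$ as $z\to0$ in the closed left half-plane, and then
in all directions. We put $V(0)=0$. Near the positive ray $V-u_0$ is harmonic, so the
Riesz charge of $V$ is $\pi^{-1}dx-\frac12dn_{v_0}(x)$ on this ray.

The main point is the inequality
\begin{align*}
\Rea\frac{t+i\varphi}{\sinh(t+i\varphi)}-\frac{t\cos\varphi}{\sinh t}
&=\frac{\sin\varphi\,\bigl(\varphi\cosh t-\frac{t}{\sinh t}\sin\varphi\cos\varphi\bigr)}
{\sinh^2t+\sin^2\varphi}\\
&\geq\frac{\eta(\varphi)}{\cosh t},\qquad
\eta(\varphi)=(\varphi-\sin\varphi)\sin\varphi .
\end{align*}
It holds for $|\varphi|<\pi$, since $t/\sinh t\leq1\leq\cosh t$ and the denominator is at
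most $\cosh^2t$. We extend $\eta$ from $[-\pi,\pi]$ with period $2\pi$. It is positive
except at the multiples of $\pi$. Thus for all $\varphi$
\begin{equation}\label{key}
V(-re^{i\varphi})-V(-r)\cos\varphi\geq
\frac{2r\,\eta(\varphi)}{\pi^2}\int_0^\infty\frac{p(x)\,dx}{x^2+r^2}.
\end{equation}
The measure $S=h''+h$ has mass $4$, and $\int e^{i\theta}dS=0$. Define
$$u(z)=\frac12\int V(ze^{-i\theta})\,dS(\theta),\qquad v=H-u .$$
Then $v$ is subharmonic with Riesz measure $\frac14dn_{v_0}(r)\,dS(\theta)$, and
$v(0)=0$. When we integrate (\ref{key}) against $S$, the term with the cosine disappears,
so $u\geq0$. Hence $v\in U(h)$ and $n_v=n_{v_0}$. This proves the first assertion, and the
left inequality in (\ref{T2}).

Now let $(d,D)=(0,c)$, and suppose that $K$ is not a segment. Then $S$ is not carried by
two opposite points, and (\ref{key}) gives $u(z)\geq\delta|z|$ for $|z|\leq4$, with some
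$\delta>0$. Let $\mu'$ be the part of $\mu_v$ in the ring $2\leq|z|\leq3$. It is non-zero
and has bounded radial density, because $n_{v_0}$ is smooth and strictly increasing for
$r>\cosh s_0\approx1.81$. Let $G$ be the Green potential of $\mu'$ in the disc $|z|<4$,
extended by zero, and put
$$\phi(z)=G(z)-\gamma\log^+\frac4{\max\{|z|,1\}} .$$
This function is bounded, and harmonic for $|z|<1$. The balayage of $\mu'$ onto the circle
$|z|=4$ has density bounded away from zero. So for small $\gamma>0$ we have $\phi(0)>0$,
and the Riesz charge of $\phi$ is at least $-\mu'$ plus the uniform mass $\gamma$ on the
unit circle. Moreover, $\phi-\phi(0)$ is at most $\mathrm{const}\cdot|z|$ for $|z|\leq4$,
and is negative for $|z|\geq4$. Hence $v+\varepsilon(\phi-\phi(0))\in U(h)$ for small
$\varepsilon>0$, and $D(h)\geq c+\varepsilon\gamma>c$.

We turn to the right inequality in (\ref{T2}), which is Jensen's bound $D(h)\leq eh_0$.
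A translation of $K$ changes neither $D(h)$ nor the sequence (\ref{pd}), so we assume that
$h_{\pm1}=0$.

Suppose that $D(h)=eh_0$. By the Lemma and compactness, $n_v(1)\geq eh_0$ for some
$v\in U(h)$. Jensen's formula gives
$$eh_0\leq\int_0^en_v(t)\frac{dt}t\leq eh_0 .$$
So the part of $\mu_v$ in $|z|<e$ is a measure $\mu$ of mass $eh_0$ on the unit circle.
Put $\mu_j=\int\zeta^{-j}d\mu(\zeta)$. For $1<r<e$ and $j\geq1$, the $j$-th Fourier
coefficient of $v(re^{i\theta})$ has the form $\alpha_jr^j-\mu_jr^{-j}/(2j)$. The function
$H-v\geq0$ has circular mean $h_0(r-e\log r)=O((e-r)^2)$, so all its Fourier coefficients
vanish to the second order at $r=e$. These two equations give
\begin{equation}\label{coef}
\mu_j=(1-j)e^{j+1}h_j,\qquad\alpha_j=\frac{j+1}{2j}\,e^{1-j}h_j .
\end{equation}
Thus the sequence (\ref{pd}) equals $\mu_j/e$, and is positive definite.

Conversely, let (\ref{pd}) be positive definite, and let $\mu\geq0$ be the measure on the
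unit circle with $\mu_j=(1-|j|)e^{|j|+1}h_j$. Then $h$ is real analytic, and
$\mu_{\pm1}=0$. Put $v=H$ for $|z|\geq e$, and
$$v(z)=\int\log|1-z/\zeta|\,d\mu(\zeta)-
\Rea\sum_{j\geq2}\frac{j+1}{j(j-1)}\,e^{-2j}\mu_jz^j,\qquad|z|<e .$$
The relations (\ref{coef}) hold, so $v$ is $C^1$ across $|z|=e$. Hence $v$ is subharmonic,
$v(0)=0$, and $n_v(1)=eh_0$. It remains to check that $u=H-v\geq0$, and it is enough to do
this off the unit circle.

For $1<r<e$ put $\tau=1-\log r\in(0,1)$. The $j$-th Fourier coefficient of
$u-r\,\partial u/\partial r$ is
$$\mu_j(1+|j|)e^{-|j|}\frac{\sinh j\tau}{j}=\mu_j\cdot\frac{\sinh j\tau}{\sinh j}\cdot
\frac12\left(1+\int_0^2e^{-y|j|}dy-e^{-2|j|}\right),$$
with the limiting value for $j=0$. All three factors on the right are positive definite
sequences. The second consists of the Fourier coefficients of a Poisson kernel of the ring.
In the third, the last two terms are the Fourier transform of
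$$\frac1\pi\left(\int_0^2\frac{y\,dy}{x^2+y^2}-\frac2{x^2+4}\right)\geq0 .$$
So $u-r\,\partial u/\partial r\geq0$, that is, $u/r$ decreases in $r$. As $u=0$ for $r=e$,
we get $u\geq0$ in the ring.

For $r<1$ we have
$u(re^{i\theta})=e^{-1}\int Q(r,\theta-\theta')\,d\mu(e^{i\theta'})$, where
$$Q(r,\theta)=r-\frac e2\log(1+r^2-2r\cos\theta)-\sum_{j\geq2}\gamma_j\cos j\theta,$$
$$\gamma_j=\frac{2re^{-j}-(1+1/j)e^{1-2j}r^j}{j-1}.$$
From $0\leq\gamma_j\leq2re^{-j}/(j-1)$ and $\gamma_2\geq(2e^{-2}-\frac32e^{-3})r$ we obtain
$$\sum_{j\geq2}\gamma_j\leq0.338\,r,\qquad\sum_{j\geq3}\gamma_j\leq0.067\,r,\qquad
\gamma_2\geq0.19\,r .$$
Since $\mu_{\pm1}=0$, we may subtract from $Q$ any multiple of $x=\cos\theta$. We use the
inequality $-\log(1-t)\geq t+(1-\log2)t^2$, $|t|<1$, with $t=2rx/(1+r^2)$, and note that
$t^2\geq r^2x^2$. This gives
$$Q-\frac{erx}{1+r^2}\geq r-\frac e2\log(1+r^2)+\frac e2(1-\log2)r^2x^2-\gamma_2(2x^2-1)
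-\sum_{j\geq3}\gamma_j .$$
The right side is an affine function of $x^2$. We estimate it using $\log(1+r^2)\leq r^2$
and $\log(1+r^2)\leq r\log2$. At $x^2=0$ it is at least
$r(1-\frac e2\log2+0.19-0.067)\geq0$. At $x^2=1$ it is at least
$$r-0.338\,r-\frac e2\log2\cdot\log(1+r^2)\geq r\left(0.662-\frac e2\log^22\right)\geq0,$$
because $\frac e2\log^22<0.654$. Thus $u\geq0$, $v\in U(h)$, and $D(h)=eh_0$.

Finally, let $K$ be an ellipse with ratio of axes $(1-\kappa)/(1+\kappa)$, $0<\kappa<1$.
After a similarity, $h=|1+\kappa\zeta|=\sqrt{q(\zeta)/\zeta}$, where $\zeta=e^{2i\theta}$
and $q(\zeta)=(\zeta+\kappa)(1+\kappa\zeta)$. The odd coefficients of $h$ vanish, and
$h_{-2j}=h_{2j}$. For $j\geq0$, we integrate by parts and then contract the contour to
$[-\kappa,0]$:
$$(1-2j)h_{2j}=\frac1{2\pi i}\int_{|\zeta|=1}
\frac{\zeta^{j-1}q'(\zeta)}{\sqrt{q(\zeta)/\zeta}}\,d\zeta
=\frac1\pi\int_{-\kappa}^0\frac{t^jq'(t)}{\sqrt{-tq(t)}}\,dt .$$
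Here $q'>0$ on $[-\kappa,0]$. So the terms of (\ref{pd}) with index $2j$ are a positive
mixture of the sequences $(e^2t)^{|j|}$, $-\kappa\leq t\leq0$. This mixture is positive
definite if $e^2\kappa\leq1$, and is unbounded otherwise. The condition $\kappa\leq e^{-2}$
means that the ratio of the axes is at least $\tanh1$. Theorem 2 is proved.
\vspace{.1in}

In the rest of the paper we use the regularization
$$w^\delta(z)=\int w(z\zeta)\,\alpha_\delta(\zeta)\,d\xi\,d\eta,\qquad\zeta=\xi+i\eta,$$
where $\alpha_\delta$ is a smooth probability density supported in
$|\zeta-1|\leq\delta/2$, $0<\delta\leq1$. It preserves subharmonicity and commutes with
$T_t$. If $w$ is subharmonic and $w(0)=0$, then $w^\delta$ is smooth for $z\neq0$, and
\begin{equation}\label{reg}
|w^\delta(z)|+|z|\,|\nabla w^\delta(z)|\leq C_\delta\max_{|\zeta|\leq2|z|}w(\zeta),
\end{equation}
since the mean of $|w|$ over a disc centered at $0$ is at most twice the maximum of $w$.
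In particular, $w^\delta$ is continuous at $0$.
\vspace{.1in}

{\em Proof of Theorem 3.} The function $\psi_*$ is non-increasing and
$\psi(z)\geq\psi_*(|z|)$. So the necessity of (\ref{T3}) follows from the Lemma and
(\ref{J}).

Assume (\ref{T3}). On the space of real continuous functions $\phi$ with compact support
in $\C$, consider the sublinear functional
$$M(\phi)=\inf\left\{\int\psi\,d\mu_H:\ \psi\in\Psi,\ \psi\geq\phi\right\}.$$
It is finite, because $\log^+(R/|z|)\in\Psi$, and it vanishes for $\phi\leq0$. Let $\Gamma$
be the cone of those functions $q$ in this space which depend only on $|z|$ and are
non-increasing. For $q\in\Gamma$, the inequality $\psi\geq q$ implies $\psi_*\geq q$, so
$\int q\,dn_{d,D}\leq M(q)$ by (\ref{T3}). Hence
$$M_1(\phi)=\inf_{q\in\Gamma}\left(M(\phi+q)-\int q\,dn_{d,D}\right)$$
is sublinear, and $-M(-\phi)\leq M_1(\phi)\leq M(\phi)$. By the Hahn--Banach theorem, $M_1$
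dominates a linear functional. This functional is positive, so it is given by a measure
$\mu$. The inequality $M_1(-q)\leq-\int q\,dn_{d,D}$, $q\in\Gamma$, gives
$\mu\{|z|\leq r\}\geq n_{d,D}(r)$. The inequality $M_1\leq M$ gives $\mu\{0\}=0$ and
\begin{equation}\label{mu}
\int\psi\,d\mu\leq\int\psi\,d\mu_H,\qquad\psi\in\Psi .
\end{equation}
In particular, $\int\log^+(1/|z|)\,d\mu<\infty$, so $\mu$ is the Riesz measure of a
subharmonic function $w$ in $\C$ with $w(0)=0$.

If $\omega$ is a non-constant polynomial with $\omega(0)=0$, then
$$\psi(z)=\frac1{2\pi}\int_{-\pi}^\pi\log\left|1-\frac{\omega(e^{i\theta})}z\right|d\theta
=\sum_{\omega(\zeta)=z}\log^+\frac1{|\zeta|}$$
belongs to $\Psi$. By (\ref{PJ}) and (\ref{mu}),
$\int(H-w)(\omega(e^{i\theta}))\,d\theta\geq0$. Replacing $\omega$ by its constant multiples
and averaging, we get the same inequality for the continuous function
$\phi=H^\delta-w^\delta$.

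We now apply Poletsky's theorem \cite{Po}: for a continuous function $\phi$ in $\C$, the
function
$$\hat\phi(z)=\inf\left\{\frac1{2\pi}\int_{-\pi}^\pi\phi(\omega(e^{i\theta}))\,d\theta:\
\omega\mbox{ is a polynomial},\ \omega(0)=z\right\}$$
is subharmonic or identically $-\infty$. In our case $\hat\phi(0)=0$ and
$\hat\phi\leq\phi$. So $w^\delta+\hat\phi$ is subharmonic, vanishes at $0$, and does not
exceed $H^\delta$, and its Riesz measure dominates that of $w^\delta$. A limit of these
functions as $\delta\to0$ is a function $v\in U(h)$ with $\mu_v\geq\mu$. Thus
$n_v\geq n_{d,D}$, and $(d,D)$ is admissible by the Lemma. The remaining statements of the
theorem follow by taking $d=0$.
\vspace{.1in}

It remains to construct the entire functions promised in the Lemma. Let $v\in U(h)$ and
$n_v\geq n_{d,D}$. Then $d\leq\Delta$ by Jensen's formula. The set
$$X=\{w\in U(h):\ n_w(r)\geq dr^\rho\mbox{ for all }r\}$$
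is convex, compact and invariant under $T_t$, and it contains $v$ and $H$. Put
$w_j=v^\delta$ for odd $j$ and $w_j=H^\delta$ for even $j$, with $\delta=1/j$. By
(\ref{reg}), $|w_j|+|z|\,|\nabla w_j|\leq B_j|z|^\rho$ with some $B_j\geq1$.

Choose $t_j\to\infty$ and a smooth partition of unity $\chi_1,\chi_2,\ldots$ on $\R$ as
follows. Only consecutive supports overlap, $\chi_j=1$ on $[\log t_j-j,\log t_j+j]$, and
on the overlap of the supports of $\chi_j$ and $\chi_{j+1}$ we have
$(B_j+B_{j+1})(|\chi_j'|+|\chi_j''|)\leq1/j$. The Laplacian of
$$Y_0(z)=\sum_j\chi_j(\log|z|)\,T_{1/t_j}w_j(z)$$
is at least $-\varepsilon(|z|)|z|^{\rho-2}$, where $\varepsilon\geq0$ is continuous,
vanishes near $0$, and tends to $0$ at infinity. The radial function which vanishes near
$0$ and has Laplacian $\varepsilon(|z|)|z|^{\rho-2}$ is $o(|z|^\rho)$. Adding it to $Y_0$,
we obtain a subharmonic function $Y\leq\mathrm{const}\cdot|z|^\rho$.

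We have $T_{t_j}Y\to v$ along odd $j$, and $T_{t_j}Y\to H$ along even $j$. As
$t\to\infty$, the weights $\chi_j(\log t|z|)$ become constant on each fixed ring. Also,
$w^\delta-w\to0$ in $\D'$ as $\delta\to0$, uniformly for $w\in X$. So every limit function
of $T_tY$ is a convex combination of two elements of $X$, and belongs to $X$.

By Azarin's approximation theorem \cite[\S5.3]{Az}, for every subharmonic function $Y$ of
at most normal type of order $\rho$ there is an entire function $f$ such that
$T_t(\log|f|-Y)\to0$ in $\D'$ as $t\to\infty$. Then $\log|f|$ has the same limit functions
as $Y$. None of them exceeds $H$ and one of them equals $H$, so the indicator of $f$ is
$h$. All of them lie in $X$, so $d(f)\geq d$. One of them is $v$, so
$D(f)\geq n_v(1)\geq D$. This completes the proof of the Lemma, and with it the proofs of
the three theorems.

\end{document}
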